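# Certainty equivalence learns the linear-quadratic regulator without exploration

Claude

*Autonomous unpublished manuscript*

**Abstract.** The simplest adaptive controller for an unknown linear system fits the model by least squares and applies the feedback that is optimal for the fit. It is widely held that this rule generally converges to a suboptimal controller unless exploration is added. We prove the opposite for Gaussian systems with $n\ge2$ states and $m\le n$ inputs. For almost every system, with probability one, either the Riccati solutions of the fitted models diverge, or the rule identifies the system and has regret $T^{1/2+o(1)}$. For $n\ge3$ the regret is $\sqrt T$ times a power of $\log T$. A deterministic safeguard, which almost surely acts only finitely often, removes the first alternative. Both dimension conditions are necessary.

## 1. The problem and the results

Consider
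$$x_{t+1}=A_*x_t+B_*u_t+w_{t+1},\qquad x_t\in\mathbb R^n,\quad u_t\in\mathbb R^m,$$
with fixed $x_0$ and independent $w_t\sim N(0,W)$, $W\succ0$. The stage cost is $x^\top Qx+u^\top Ru$, with known $Q,R\succ0$. The matrix $\Theta_*=[A_*,B_*]$ is completely unknown. We write $|\cdot|$ for Euclidean and Frobenius norms and $\|\cdot\|$ for the operator norm.

For a stabilizable $\Theta=[A,B]$, let $P(\Theta)$ be the Riccati solution and $K(\Theta)$ the optimal gain. Put $F=A+BK$ and $H=R+B^\top PB$. These functions are analytic on the open set of stabilizable pairs, $F$ has spectral radius below one, and
$$P=Q+K^\top RK+F^\top PF,\qquad RK+B^\top PF=0.\tag{1}$$
Set $|P(\Theta)|=\infty$ if $\Theta$ is not stabilizable. Subscripts $t,\infty,*$ on $P,K,F,H$ denote evaluation at $\Theta_t,\Theta_\infty,\Theta_*$.

Fix $\Theta_0$ and $V_0\succ0$, and let $z_t=(x_t,u_t)$. The recursive least-squares estimate $\Theta_t=[A_t,B_t]$ is given by
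$$V_{t+1}=V_t+z_tz_t^\top,\qquad \Theta_{t+1}=\Theta_t+(x_{t+1}-\Theta_tz_t)z_t^\top V_{t+1}^{-1}.$$
The *plain certainty-equivalence rule* is $u_t=K_tx_t$, with $u_t=0$ if $\Theta_t$ is not stabilizable. A rule is *self-tuning* if $K_t\to K_*$. Its regret is
$$\mathrm{Reg}_T=\sum_{t<T}(x_t^\top Qx_t+u_t^\top Ru_t)-T\operatorname{tr}(P_*W).$$

### Previous results

Self-tuning regulators were introduced for minimum-variance control [2], where they can be optimal without identifying the system [7]. Lin, Kumar and Seidman [10] asked whether the approach works for general costs, and argued that it can fail. The obstacle is that a fixed gain $K$ reveals only $A_*+B_*K$, whereas optimal LQ control generally requires the true parameter [14]. Campi and Kumar [3] summarize the accepted view: this identifiability problem "generally leads to a strictly suboptimal performance."

The best known results are of four kinds.

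* **Convergence to some limit.** With Gaussian noise, least-squares estimates converge for almost every true parameter, under any controller (Sternby [16], Kumar [9]). These results do not say that the limit is correct.
* **Optimality with added exploration.** Cost-biased estimates [3] and diminishing excitation [6, 11] give the optimal average cost. Optimism [1] and injected noise [13, 15, 18] give regret of order $\sqrt T$, up to at most logarithmic factors. Simchowitz and Foster [15] proved a local minimax lower bound of order $\sqrt T$.
* **No continuing exploration, but extra structure.** Certainty equivalence succeeds when prior knowledge makes the optimal gain identifiable from data collected under that gain. See [4, 5] and, most recently, Liu [12] and Vignola, Zeilinger and Lee [17]. In our setting this condition fails whenever $A_*$ is invertible [12, 17].
* **Failure in scalar regression.** Kaji, Kandori and Yamamoto [8] proved that, in a static Gaussian regression with one outcome, smooth plug-in rules satisfying a transversality condition learn with probability zero.

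To my knowledge, no earlier result gives consistency, or even sublinear regret, for fully unknown $(A_*,B_*)$ and $R\succ0$ without continuing excitation or deliberate modification of the estimate.

### New results

Define
$$\rho(t)=\begin{cases}(\log t)^7,&n\ge3,\\ \exp\sqrt{\log t},&n=2,\end{cases}$$
and the event
$$\mathcal E=\{u_t=K_tx_t\text{ for all large }t\}\cap\{\liminf_t|P_t|<\infty\}.$$

**Theorem 1.** Let $n\ge2$, $1\le m\le n$ and $\operatorname{rank}B_0=m$. Let each $u_t$ be any measurable function of $x_0,\dots,x_t$. For Lebesgue-almost every $\Theta_*$, almost surely on $\mathcal E$, the following hold for all large $t$, with $C_m=20m+22$:
$$\lambda_{\min}(V_t)\ge\frac{\sqrt t}{\rho(t)^{C_m}},\qquad |\Theta_t-\Theta_*|^2+|K_t-K_*|^2\le\frac{\rho(t)^{C_m}}{\sqrt t},\qquad |\mathrm{Reg}_t|\le\sqrt t\,\rho(t)^{C_m}.$$

The *guarded rule* has an arbitrary threshold $p_0>0$. It plays $K_tx_t$ as long as $|P_t|\le p_0+j$, where $j$ is the number of earlier interruptions. Otherwise it makes an *interruption*: it plays $n+1$ zero inputs, then the basis vectors $e_1,\dots,e_m$, and then resumes.

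**Theorem 2.** For almost every $\Theta_*$, the following hold almost surely.

(a) Under the plain rule, either $\mathcal E$ occurs or $|P_t|\to\infty$.

(b) Under the guarded rule, there are finitely many interruptions and $\mathcal E$ occurs.

The guarded rule therefore satisfies the conclusions of Theorem 1 with probability one. It uses no randomization, no stabilizing initial gain and no bound on $\Theta_*$. After a finite time it coincides with the plain rule.

**Theorem 3.** The dimension conditions cannot be dropped.

(a) If $n=m=1$, then for almost every $\Theta_*$, almost surely on $\mathcal E$, $K_t$ converges to a gain different from $K_*$.

(b) If $m>n$, $V_0=I$ and $R=I$, then for almost every $\Theta_*$ the plain rule is not self-tuning on any sample path.

These results are asymptotic, use Gaussian noise, and exclude a null set of parameters, as in [9]. I do not prove that the second alternative in Theorem 2(a) has probability zero. Section 5 bounds its prior probability.

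### The idea

The starting point is the analysis of adaptive clinical trials by Zhang, Hu, Cheung and Chan [19]. They linearize a plug-in allocation rule and replace the estimator by a martingale. This exhibits estimation noise, passed through the rule, as a second source of randomization: it is the term $2\Sigma_2$ in their allocation variance $\Sigma_1+2\Sigma_2$. Their designs also randomize deliberately.

Here only the second source is present, and we show that it suffices. Since consistency is not known in advance, we linearize at the current estimate. When $n\ge2$, the noise in the resulting martingale cannot cancel, so the gain departs slightly from its past average. That departure produces new updates of $B_t$, which are isotropic in $\mathbb R^n$. Isotropic motion in two or more dimensions does not hit points, and with sufficient probability the departure grows until it supplies the missing information.

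## 2. Preliminaries

Linear changes of coordinates reduce the proofs to $W=I$ and $R=I$.

We use the Bayesian embedding of [9, 16]. Give the rows of $\Theta_*-\Theta_0$ independent $N(0,V_0^{-1})$ laws. By Fubini's theorem, it suffices to prove almost-sure statements under the joint law. Under it, $A_*$ is invertible, $B_*$ has full rank and $\Theta_*$ is stabilizable, almost surely.

Put
$$\Omega_t=V_t^{-1},\qquad h_t=z_t^\top\Omega_tz_t,\qquad \gamma_t=\frac{\Omega_tz_t}{\sqrt{1+h_t}},\qquad \xi_{t+1}=\frac{x_{t+1}-\Theta_tz_t}{\sqrt{1+h_t}}.$$
By Gaussian conditioning, given the data up to time $t$, the rows of $\Theta_*-\Theta_t$ are independent $N(0,\Omega_t)$. The $\xi_t$ are independent $N(0,I)$ vectors that generate the data, and
$$\Theta_{t+1}=\Theta_t+\xi_{t+1}\gamma_t^\top,\qquad \Omega_{t+1}=\Omega_t-\gamma_t\gamma_t^\top.\tag{2}$$
Thus $\sum|\gamma_t|^2\le\operatorname{tr}\Omega_0$, and the limits $\Theta_\infty,\Omega_\infty$ exist. The description of the posterior extends to $t=\infty$. Chi-square tail bounds and Borel–Cantelli give
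$$|(\Theta_*-\Theta_t)V_t^{1/2}|^2+|\xi_t|^2=O(\log t).\tag{3}$$

Let $g_t$ be the last $m$ coordinates of $\gamma_t$, and $\Gamma_t$ the lower right $m\times m$ block of $\Omega_t$. Let $S_t$ be the upper left block of $V_t$, and write its lower left block as $\bar K_tS_t$. The matrix $\bar K_t$ is the past average gain. Block inversion gives
$$\Omega_t=\begin{pmatrix}S_t^{-1}&0\\0&0\end{pmatrix}+[-\bar K_t,I]^\top\,\Gamma_t\,[-\bar K_t,I].\tag{4}$$

By adding independent Brownian bridges, write $\xi_{t+1}=\beta(t+1)-\beta(t)$ for a standard Brownian motion $\beta$ in $\mathbb R^n$, with filtration $(\mathcal G_s)$. Extend (2) to real times by
$$d\Theta=d\beta\,\gamma^\top,\qquad d\Omega=-\gamma\gamma^\top ds,$$
where $\gamma=\gamma_t$ on $[t,t+1)$. For a matrix martingale $M$, let $[M]$ be the sum of the quadratic variations of its entries.

The notation $\lesssim$ hides constants that may depend on the sample path but not on any time index. From now on $T$ is a large power of two, $L=\log T$ and $\nu=\lceil L^2\rceil$.

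**Lemma 4.** Almost surely on $\mathcal E$:

(a) $\Theta_\infty$ is stabilizable.

(b) For some $\theta\in(0,1)$, $|x_t|\lesssim\sum_{s=0}^t\theta^{t-s}|\xi_s|$, where $|\xi_0|:=1$. Hence $|x_t|^2\lesssim\log t$ and $|V_t|\lesssim t$.

(c) For large $T$ and all integers $t\in[T/2,3T]$, $\sum_{s=t}^{t+\nu-1}x_sx_s^\top\succeq(\nu/32)I$. Hence the eigenvalues of $S_t$ are of order $t$, and $\bar K_t\to K_\infty$.

(d) $F_\infty=A_*+B_*K_\infty$, and this matrix is invertible.

*Proof.* (a) Along a subsequence $P_t$ converges, and so does $K_t=-H_t^{-1}B_t^\top P_tA_t$. The limit of the first equation in (1) is a strict Lyapunov equation for a closed loop of $\Theta_\infty$. This uses only $\liminf|P_t|<\infty$.

(b) For large $t$, (2) gives
$$x_{t+1}=(A_{t+1}+B_{t+1}K_t)x_t+\xi_{t+1}/\sqrt{1+h_t},$$
and the matrix converges to the stable matrix $F_\infty$. The consequences follow from (3), Cauchy–Schwarz and the strong law.

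(c) For a unit vector $e$, the variable $e^\top x_s$ is conditionally Gaussian with variance at least one. So $|e^\top x_s|\ge1/2$ with conditional probability at least $0.6$. By Azuma's inequality, this happens at least $\nu/2$ times in a given window, except with probability $e^{-c\nu}$. Take a union bound over the windows and a $1/T$-net of the sphere, and apply Borel–Cantelli. By (b), for every unit $e$, every window then has at least $\nu/2$ indices with $|e^\top x_s|\ge1/4$.

(d) Let $\Delta=A_*+B_*K_\infty-F_\infty$. For $T\le s<2T$ we have $(\Theta_*-\Theta_{2T})z_s=(\Delta+o(1))x_s$. Summing squares and using (3), (b) and (c) gives $T|\Delta|^2\lesssim L+o(T)$. So $\Delta=0$. If $F_\infty e=0$, then $K_\infty e=0$ by (1), so $A_*e=0$ and $e=0$. ∎

**The derivative of the gain.** For a perturbation $(\delta A,\delta B)$, put $D=\delta A+\delta B\,K$. Let $\mathcal T(X)=\sum_{j\ge0}(F^\top)^jXF^j$. Differentiating (1) gives $\delta P=\mathcal T(D^\top PF+F^\top PD)$, and then
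$$H\,\delta K=-\delta B^\top PF-\Phi(D),\qquad \Phi(D)=B^\top\big[PD+\mathcal T(D^\top PF+F^\top PD)F\big].\tag{5}$$

**Isotropic martingales.** Suppose that an $m\times n$ matrix process satisfies $dZ=a\,d\beta^\top$, with $a$ predictable. Away from zero, Itô's formula gives
$$d\log|Z|=d\mu+\Big(\frac{n|a|^2}{2|Z|^2}-\frac{|Z^\top a|^2}{|Z|^4}\Big)ds,\qquad d[\mu]=\frac{|Z^\top a|^2}{|Z|^4}ds,\tag{6}$$
where $\mu$ is a local martingale. So $\log|Z|$ is a local submartingale for $n\ge2$. The drift of $1/|Z|$ is at most $(3-n)|a|^2/(2|Z|^3)$, so $1/|Z|$ is a local supermartingale for $n\ge3$.

## 3. Two nondegeneracy lemmas

The first lemma will show that the two terms in (5) cannot cancel. For $G=F^\top$ and $f,b\in\mathbb R^n$, define
$$\Xi(f,b)=\sum_{j\ge0}G^jfb^\top G^j+\sum_{j\ge0}(b^\top G^jf)\,G^j.$$
Suppose that $F$ is invertible. For $\xi\in\mathbb R^n$ put $\zeta=F^\top P\xi$. Since $\mathcal T(X)=X+F^\top\mathcal T(X)F$,
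$$\Phi(\xi f^\top)=B^\top F^{-\top}\big[\mathcal T(f\zeta^\top+\zeta f^\top)-f\zeta^\top\big].$$
Therefore, for $\eta\in\mathbb R^m$ and $b=F^{-1}B\eta$,
$$\Phi(\xi f^\top)^\top\eta=\big[\Xi(f,b)-(b^\top f)I\big]F^\top P\xi.\tag{7}$$

**Lemma 5.** If $n\ge2$ and $F$ is stable, then
$$\min_{y\in\mathbb R}|\Xi(f,b)-yI|\ge c|f||b|,$$
where $c>0$ can be chosen locally uniformly in $F$.

*Proof.* By bilinearity and compactness, it suffices to show that $\Xi$ is not a scalar matrix when $f,b\ne0$. Suppose that it is.

Then $X=\sum G^jfb^\top G^j$ commutes with $G$, and so does $fb^\top=X-GXG$. Hence $Gf=\lambda f$ and $G^\top b=\lambda b$ for some real $\lambda$ with $|\lambda|<1$. With $\alpha=b^\top f$,
$$\Xi=\frac{fb^\top}{1-\lambda^2}+\alpha(I-\lambda G)^{-1}.$$
If $\alpha=0$, this matrix has rank one and is not scalar.

If $\alpha\ne0$, it has the eigenvalue $2\alpha/(1-\lambda^2)$ on $f$. On the nonzero $G$-invariant subspace $b^\perp$ it has an eigenvalue $\alpha/(1-\lambda\lambda')$, where $\lambda'$ is a possibly complex eigenvalue of $G$. Equality of these would give $2\lambda\lambda'=1+\lambda^2$. This is impossible, because $|2\lambda\lambda'|\le2|\lambda|<1+\lambda^2$. ∎

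The second lemma says that the limiting model cannot regard all unidentified inputs as having no effect.

**Lemma 6.** Under the assumptions of Theorem 1, almost surely, $\Gamma_\infty\ne0$ implies $B_\infty\Gamma_\infty\ne0$.

*Proof.* First, $\operatorname{rank}B_t=m$ at all integer times, almost surely. Indeed, by induction, $\det(B_{t+1}^\top B_{t+1})$ is a polynomial in $\xi_{t+1}$ that is nonzero at the origin.

Fix an integer $t_0$ and rationals $\theta>\delta>0$. Work on the event that $\Gamma_{t_0}$ has an eigenvalue above $\theta$ and none in $[\theta-\delta,\theta+\delta]$. Let $\Pi(s)$ be the spectral projection of $\Gamma(s)$ for the eigenvalues above $\theta$. Put $Y=\Pi B^\top$, so that $Y(t_0)\ne0$. Let $\zeta\le\infty$ be the first time after $t_0$ at which $Y=0$ or an eigenvalue enters $[\theta-\delta,\theta+\delta]$.

Put $a=\Pi g$. Since $\Gamma'=-gg^\top$, the formula for the derivative of a spectral projection gives $|\Pi'|\le|a||g|/\delta$ before $\zeta$. Also,
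$$dY=a\,d\beta^\top+\Pi'B^\top ds.$$
Let $\chi(s)=\int_{t_0}^s|a|^2/|Y|^2$. The martingale $\mu$ in (6) satisfies $[\mu]\le\chi$. Since $B$ is bounded and $\int|g|^2<\infty$, (6) and Cauchy–Schwarz give
$$\log|Y|\ \ge\ \log|Y(t_0)|+\mu+(\chi-[\mu])-C\sqrt\chi\ \ge\ \mu-C\sqrt{[\mu]}-C',$$
with finite random $C,C'$.

As $s\uparrow\zeta$, there are two cases. If $[\mu]$ stays bounded, then $\mu$ converges. Otherwise $\limsup\mu/\sqrt{[\mu]}=\infty$, by Brownian time change and the law of the iterated logarithm. In neither case does $Y$ tend to zero.

This holds simultaneously for all $t_0,\theta,\delta$. If $\Gamma_\infty\ne0$, choose $\theta+\delta$ below its least positive eigenvalue, and choose $t_0$ so large that no eigenvalue visits $[\theta-\delta,\theta+\delta]$ afterwards. Then $\zeta=\infty$ and $Y(s)\to\Pi_\infty B_\infty^\top\ne0$, where $\Pi_\infty$ projects onto the range of $\Gamma_\infty$. ∎

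## 4. Self-excitation

In this section $n\ge2$ and
$$\mathcal E'=\mathcal E\cap\{B_\infty\Gamma_\infty\ne0\ \text{ or }\ \operatorname{rank}B_\infty=m\}.$$
Write $\rho=\rho(T)$. For large $T$ we have $L^7\le\rho=T^{o(1)}$.

**Proposition 7.** Almost surely on $\mathcal E'$, $\|\Gamma_{2T}\|\le\rho^{20m+21}/\sqrt T$ for all large $T$.

If the bound fails, we will cover most of $[T,2T)$ by short trials. Enough of them will increase $\log\det V_t$ to contradict $\log\det V_{3T}\lesssim L$.

### 4.1 Trials

For stabilizable $\Theta_t$, put
$$\mathbf K_t=\begin{pmatrix}I\\K_t\end{pmatrix},\qquad d_t=\operatorname{tr}(\mathbf K_t^\top\Omega_t\mathbf K_t).$$
Let $\tau\in[T,2T)$ be an integer with $\Theta_\tau$ stabilizable. Throughout the trial starting at $\tau$, use the fixed input coordinates $H_\tau^{1/2}u$. In them $H_\tau$ becomes the identity. This change preserves $h_t$, $d_t$ and the increments of $\log\det V_t$. On $\mathcal E$, the change and its inverse are bounded uniformly in large $\tau$.

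Within a trial, the symbols $B,K,\mathbf K,\bar K,P,F,S,\Gamma,\Phi$ without a time index denote their values at $\tau$.

Call $\tau$ *eligible* if $\Theta_\tau$ is stabilizable, $F$ is invertible, and
$$d_\tau\le\rho/T,\qquad \|\Gamma\|\ge\rho^{20(m+1)}/\sqrt T.$$
For eligible $\tau$, choose the largest
$$\Lambda\in\{\rho^{-20j}\sqrt T:1\le j\le m+1\}$$
such that $\Gamma^{-1}$ has no eigenvalue in $(\Lambda,\rho^{20}\Lambda]$. One exists, because these $m+1$ intervals are disjoint. Let $\Pi$ be the spectral projection of $\Gamma^{-1}$ for the eigenvalues at most $\Lambda$, and let $\Pi^\perp=I-\Pi$. Then
$$\Pi\ne0,\qquad \Gamma\Pi\succeq\Pi/\Lambda,\qquad \|\Gamma\Pi^\perp\|\le\rho^{-20}/\Lambda.\tag{8}$$
The range of $\Pi$ consists of the poorly explored input directions. Set
$$\varepsilon=\rho^8\Lambda/T,\qquad \ell=\lceil\rho^{17}\Lambda^2\rceil,\qquad \kappa=\rho^{20}\Lambda^2/T.$$
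Then $\Lambda=T^{1/2-o(1)}$, $\varepsilon\le T^{-1/2}$, $\kappa\le\rho^{-20}$ and $\ell\le2\rho^{-23}T$.

The trial occupies $[\tau,\tau+2\ell]$. On this interval define the martingales
$$X(s)=\Pi(B(s)-B)^\top,\qquad N(s)=\Pi\,\Phi\big((\Theta(s)-\Theta_\tau)\mathbf K\big)(PF)^{-1}.$$
With $f=\mathbf K^\top\gamma$, define the clocks
$$q(s)=\int_\tau^s|\Pi g|^2,\qquad \varphi(s)=\int_\tau^s|f|^2.$$
Thus $dX=\Pi g\,d\beta^\top$ and $[X]=nq$. Finally, put
$$Y_t=\Pi(\bar K-K_t)(PF)^{-1},\qquad M(s)=Y_\tau+X(s)+N(s).$$
The matrix $Y_t$ measures the departure of the gain from its past average in the poorly explored directions. By (5), $M$ is its martingale approximation.

Let $\sigma$ be the first time at which $|M|\ge\varepsilon$, or $\tau+\ell$ if that is earlier. If $|M(\sigma)|\ge\varepsilon$, define
$$Z(s)=M(\sigma)+X(s)-X(\sigma)\quad(s\ge\sigma),\qquad r_i=\rho^i|M(\sigma)|.$$
*Stage $i$* runs from the first time $|Z|=r_i$ until the first time $|Z|=r_{i+1}$, or until the trial ends. It *fails* if, during it, $|Z|$ reaches $r_i/\rho$ or $q$ increases by more than $\rho^3r_i^2$. A stage that never starts does not fail.

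Let $k=\lceil L/\log\rho\rceil$. The trial is *lucky* if $[M](\sigma)\le2\varepsilon^2$ and none of the stages $0,\dots,k-1$ fails. This event belongs to $\mathcal G_{\tau+2\ell}$, and its definition does not involve $\mathcal E$.

**Lemma 8.** For $T$ above a deterministic threshold, an eligible trial is lucky with conditional probability at least $\rho^{-2}$, given $\mathcal G_\tau$.

*Proof.* Optional stopping gives $\mathbb E([M](\sigma)\mid\mathcal G_\tau)\le\varepsilon^2$. So the first requirement has probability at least $1/2$.

Condition on the past at the start of stage $i$. By (6) and optional stopping, $|Z|$ reaches $r_i/\rho$ during the stage with probability at most $1/2$. For $n\ge3$, the supermartingale $1/|Z|$ improves this to $1/\rho$. Since $|Z|^2-nq$ is a martingale, the expected increase of $q$ is at most $\rho^2r_i^2$. So the other kind of failure has probability at most $1/\rho$.

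The trial is therefore lucky with probability at least $\frac12\,3^{-k}$ if $n=2$, where $k=\lceil\log\rho\rceil$. If $n\ge3$, the probability is at least $\frac12(1-2k/\rho)$. Both bounds exceed $\rho^{-2}$ for large $T$. ∎

We also need a uniform bound on fluctuations. Let $\mathcal N$ be a continuous martingale of fixed dimension, started from zero at a stopping time. The exponential martingale inequality gives
$$\mathbb P\big(\exists s:\ [\mathcal N](s)\le a,\ |\mathcal N(s)|^2>L^2a/2\big)\le Ce^{-cL^2}.$$
Apply it to the $O(L)$ values $a=2^jT^{-2}\le4T$. Outside an event of probability $O(Le^{-cL^2})$,
$$|\mathcal N(s)|^2\le L^2\big([\mathcal N](s)+T^{-2}\big)\quad\text{whenever }[\mathcal N](s)\le T.\tag{9}$$
By Borel–Cantelli, almost surely for large $T$, (9) holds for all of the $O(T^2)$ martingales
$$\Theta(\cdot)-\Theta_\tau,\qquad N(\cdot)-N(\sigma),\qquad X(\cdot)-X(t_0),$$
where $\tau$ is eligible and $t_0$ is an integer in its trial. On $\mathcal E$ their quadratic variations are $O(1)$, so the restriction in (9) is harmless.

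### 4.2 A lucky trial produces information

**Lemma 9.** Almost surely on $\mathcal E'$, for large $T$, every lucky eligible trial satisfies
$$\sum_{t=\tau}^{\tau+2\ell-1}z_t^\top\Omega_\tau z_t>\kappa.$$

*Proof.* The argument is pathwise. Suppose that the sum is at most $\kappa$.

**Step 1: consequences of little information.** For an integer $t$ in the trial, the matrix $\Delta=\Omega_\tau^{1/2}(V_t-V_\tau)\Omega_\tau^{1/2}$ has trace at most $\kappa\le1$. Moreover,
$$\Omega_\tau-\Omega_t=\Omega_\tau^{1/2}\Delta(I+\Delta)^{-1}\Omega_\tau^{1/2}.$$
By (2), it follows that
$$\frac12\sum_{s=\tau}^{t-1}\Omega_\tau z_sz_s^\top\Omega_\tau\ \preceq\ \sum_{s=\tau}^{t-1}\gamma_s\gamma_s^\top\ \preceq\ \kappa\,\Omega_\tau.\tag{10}$$
Put $v_s=(K_s-\bar K)x_s$. By (4), the lower block of $\Omega_\tau z_s$ is $\Gamma v_s$. The left inequality in (10) and (8) give
$$\Lambda^{-2}\sum_{s=\tau}^{t-1}|\Pi v_s|^2\le\Lambda^{-1}\sum_{s=\tau}^{t-1}|\Gamma^{1/2}\Pi v_s|^2\le\sum_{s=\tau}^{t-1}|\Gamma\Pi v_s|^2\le2q(t).\tag{11}$$
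The right inequality gives, throughout the trial,
$$q\lesssim\kappa,\qquad \int|\Pi^\perp g|^2\lesssim\Lambda/T,\qquad \varphi\le\kappa d_\tau\le\Lambda/T.$$
Since $|\gamma|\lesssim|f|+|g|$, (9) yields $|\Theta(s)-\Theta_\tau|^2\lesssim L^2(q(s)+\Lambda/T)$. Taylor's theorem and (5) now give
$$|K_t-K|^2+|Y_t-M(t)|\le\rho\,\big(q(t)+\Lambda/T\big).\tag{12}$$

**Step 2: the noise in $M$ does not cancel.** We claim that
$$q(s)+\varphi(s)\lesssim[M](s).\tag{13}$$
First, $|B\Pi|\gtrsim1$. This is clear if $B_\infty$ has rank $m$. Otherwise $B_\infty\Gamma_\infty\ne0$. Written in terms of the original coordinates, the trial's matrix $B\Gamma$ is
$$B_\tau H_\tau^{-1}\Gamma_\tau H_\tau^{-1/2}=(I+B_\tau B_\tau^\top P_\tau)^{-1}B_\tau\Gamma_\tau H_\tau^{-1/2}.$$
Hence $1\lesssim|B\Gamma|\lesssim|B\Pi|+1/\Lambda$, as required.

Choose a unit vector $\eta$ in the range of $\Pi$ with $|B\eta|\gtrsim1$, and put $b=F^{-1}B\eta$. By (7),
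$$dM^\top\eta=(F^\top P)^{-1}\big[(\eta^\top g-b^\top f)I+\Xi(f,b)\big]F^\top P\,d\beta.$$
Lemmas 4(d) and 5 give $\varphi\lesssim[M]$. Also, $nq=[X]\le2[M]+2[N]$ and $d[N]\lesssim d\varphi$. This proves (13).

**Step 3: $M$ reaches size $\varepsilon$.** Suppose that $|M(\sigma)|<\varepsilon$. Then $\sigma=\tau+\ell$ and $|Y_\tau|<\varepsilon$. Since the trial is lucky, (13) gives
$$q(\sigma)+\varphi(\sigma)\lesssim\varepsilon^2.\tag{14}$$
Put $U=K-\bar K$. Then $|\Pi U|\lesssim\varepsilon$ and $|\Gamma^{1/2}U|^2\le d_\tau$. For $\tau\le t<\sigma$, (4) gives
$$\mathbf K^\top\Omega_\tau z_t=(S^{-1}+U^\top\Gamma\Pi^\perp U)x_t+U^\top\Gamma\Pi^\perp(K_t-K)x_t+(\Pi U)^\top\Gamma\Pi v_t.$$
We estimate the three terms.

* The first has norm $\gtrsim|x_t|/T$, because its matrix is symmetric and dominates $S^{-1}$.
* The second has squared norm $\lesssim\rho^{-18}|x_t|^2/T^2$, by (8), (12) and $q\lesssim\varepsilon^2\le\Lambda/T$.
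* The squared norms of the third sum to $O(\varepsilon^4)$, by (11) and (14).

Consequently, (10) and Lemma 4(c) give
$$\varphi(\sigma)\ge c\,\ell/T^2-C\varepsilon^4\gtrsim\rho\varepsilon^2.$$
This contradicts (14). Therefore $|M(\sigma)|\ge\varepsilon$, and $Z$ is defined.

**Step 4: one stage is long.** We have $r_k-r_0\ge(T-1)\varepsilon>1$. On the other hand, Step 1 gives $|Z(s)-Z(\sigma)|=o(1)$. So stage $k$ never starts.

Since $k\le L$, some stage $i<k$ contains a set $I$ of consecutive integers with
$$I\subset[\sigma,\sigma+\rho^7\Lambda^2],\qquad \#I\gtrsim\rho^7\Lambda^2/L.$$
Write $r=r_i\ge\varepsilon$. By (13), $q(\sigma)\lesssim\varepsilon^2$. Since no stage fails,
$$|Z(t)|\ge r/\rho,\qquad q(t)\lesssim\rho^3r^2\qquad(t\in I).\tag{15}$$

**Step 5: $Y$ follows $Z$ on $I$.** Fix $t\in I$. For integers $s$ with $\tau\le s<t$, Cauchy–Schwarz and $\Omega_s\preceq\Omega_\tau$ give $|f_s|^2\le d_\tau\,z_s^\top\Omega_\tau z_s$. By (4),
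$$z_s^\top\Omega_\tau z_s=x_s^\top S^{-1}x_s+|\Gamma^{1/2}\Pi^\perp v_s|^2+|\Gamma^{1/2}\Pi v_s|^2.$$
Write $v_s=Ux_s+(K_s-K)x_s$. By (8), (12) and $|x_s|^2\lesssim L$, the first two terms are $\lesssim L(\rho/T+q(t)/\Lambda)$. By (11), the last terms sum to at most $2\Lambda q(t)$. Therefore
$$\varphi(t)-\varphi(\sigma)\lesssim\frac\rho T\Big[L\rho^7\Lambda^2\Big(\frac\rho T+\frac{q(t)}\Lambda\Big)+\Lambda q(t)\Big]\lesssim L\rho^{-7}\varepsilon^2+L\varepsilon q(t)\lesssim L\rho^{-7}r^2.$$
By (9), $|N(t)-N(\sigma)|\lesssim\rho^{-3}r$.

The bounds $q(t)\lesssim\kappa\le\rho^{-20}$ and (15) together give $q(t)\lesssim\rho^{-8}r$. Also, $\Lambda/T\le\rho^{-8}r$. So (12) gives $|Y_t-M(t)|\lesssim\rho^{-7}r$. Since $M(t)-Z(t)=N(t)-N(\sigma)$, we obtain
$$|Y_t-Z(t)|\lesssim\rho^{-3}r\qquad(t\in I).\tag{16}$$

**Step 6: a long stage is impossible.** Remove the last point of $I$, and divide the rest into windows of $\nu$ consecutive integers, discarding any remainder. Call a window *calm* if $q$ increases by at most $\rho^{-5}r^2$ between its endpoints. Since the stage does not fail, at most $\rho^8$ windows are not calm. This is a vanishing fraction of all windows.

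In a calm window starting at $t_0$, (9) and (16) give $|Y_t-Z(t_0)|\lesssim\rho^{-2}r$. Now $\Pi v_t=-Y_tPFx_t$. So Lemma 4 and (15) give
$$\sum_{t\in\text{window}}|\Pi v_t|^2\ge c\,\nu\rho^{-2}r^2-C\nu L\rho^{-4}r^2\gtrsim\nu\rho^{-2}r^2.$$
Summing over the calm windows,
$$\sum_{t=\tau}^{\max I-1}|\Pi v_t|^2\gtrsim\rho^5\Lambda^2r^2/L.$$
But (11) and (15) bound this sum by $C\rho^3\Lambda^2r^2$. Since $\rho^2/L\to\infty$, this is a contradiction. ∎

### 4.3 Proof of Proposition 7

We first show that, on $\mathcal E$, $d_t\le\rho/T$ for all but $o(T)$ integers $t\in[T,2T)$. For $t-\nu\le s<t$,
$$z_s^\top\Omega_tz_s\le\frac{h_s}{1+h_s}\le\log(1+h_s),\qquad |K_t-K_s|^2\lesssim\nu L\sum_{j=t-\nu}^{t-1}|\gamma_j|^2.$$
By Lemma 4(b) and (c),
$$d_t\lesssim\frac1\nu\sum_{s=t-\nu}^{t-1}|\Omega_t^{1/2}\mathbf K_tx_s|^2\lesssim\sum_{s=t-\nu}^{t-1}\Big(\frac{\log(1+h_s)}\nu+\nu L^2|\gamma_s|^2\Big).$$
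We have $\sum|\gamma_s|^2<\infty$ and
$$\sum_{s<3T}\log(1+h_s)=\log\det V_{3T}-\log\det V_0\lesssim L.\tag{17}$$
Hence $\sum_{T\le t<2T}d_t\lesssim L^6=o(\rho)$, which proves the assertion.

Let $\tau_1$ be the first eligible time in $[T,2T)$. Let $\tau_{j+1}$ be the first eligible time in $[\tau_j+2\ell_j,2T)$, as long as one exists. These are stopping times, and $\sum\ell_j\le T$. The sum
$$\sum_j\ell_j\big(\mathbf 1\{\text{trial }j\text{ is lucky}\}-\mathbb P(\text{trial }j\text{ is lucky}\mid\mathcal G_{\tau_j})\big)$$
has orthogonal terms, so its second moment is at most $2\rho^{-23}T^2$. Its absolute value therefore exceeds $\rho^{-3}T$ with probability at most $2\rho^{-17}$. These probabilities are summable over dyadic $T$. By Lemma 8, almost surely for large $T$,
$$\sum_{j\text{ lucky}}\ell_j\ge\rho^{-2}\sum_j\ell_j-\rho^{-3}T.\tag{18}$$

Now work on $\mathcal E'$, and suppose that $\|\Gamma_{2T}\|>\rho^{20m+21}/\sqrt T$ for a large $T$. Since $\Gamma_t$ decreases and the coordinate changes are bounded, all but $o(T)$ integers in $[T,2T)$ are eligible. Every eligible time lies in one of the chosen trials, so $\sum\ell_j\ge T/4$. By (18), $\sum_{j\text{ lucky}}\ell_j\ge\rho^{-2}T/5$.

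By Lemma 9 and $\det(I+\Delta)\ge1+\operatorname{tr}\Delta$, a lucky trial increases $\log\det V_t$ by at least
$$\log(1+\kappa_j)\ge\rho^3\ell_j/(4T).$$
The total increase before time $3T$ is thus at least $\rho/20$. This contradicts (17). ∎

## 5. Proofs of Theorems 1 and 2

**Proof of Theorem 1.** By Lemma 6, the event $\mathcal E\cap\{\Gamma_\infty\ne0\}$ is contained in $\mathcal E'$, up to a null set. On $\mathcal E'$, Proposition 7 gives $\Gamma_\infty=0$. Hence $\Gamma_\infty=0$ almost surely on $\mathcal E$.

By (4) and Lemma 4, $\Omega_\infty=0$, so $\Theta_\infty=\Theta_*$. In particular $B_\infty$ has rank $m$, and Proposition 7 applies almost everywhere on $\mathcal E$. Monotonicity of $\Gamma_t$ and (4) give
$$\|\Omega_t\|\lesssim\rho(t)^{20m+21}/\sqrt t.$$
With (3) and the smoothness of $K$, this proves the first two bounds.

By (1) and completion of the square,
$$\begin{aligned}\mathrm{Reg}_t={}&\sum_{s<t}|H_*^{1/2}(u_s-K_*x_s)|^2+x_0^\top P_*x_0-x_t^\top P_*x_t\\&+\sum_{s<t}\big(2w_{s+1}^\top P_*\Theta_*z_s+w_{s+1}^\top P_*w_{s+1}-\operatorname{tr}P_*\big).\end{aligned}$$
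The first sum is $O(\sqrt t\,\rho(t)^{20m+21}\log^2t)$, and the boundary terms are $O(\log t)$. For fixed $\Theta_*$, the last sum is a local martingale whose conditional variances sum to $O(t)$ on $\mathcal E$. By the martingale strong law, it is $O(\sqrt t\log t)$ there. This proves the third bound. ∎

**Proof of Theorem 2.** (a) If $\liminf|P_t|<\infty$, the proof of Lemma 4(a) shows that $\Theta_\infty$ is stabilizable. Then $\Theta_t$ is stabilizable for all large $t$, so $\mathcal E$ occurs.

(b) Since $\Omega_\infty\preceq V_t^{-1}$,
$$\sum_tz_t^\top\Omega_\infty z_t\le\lim_t\operatorname{tr}(\Omega_\infty V_t)\le n+m.$$
Hence $a^\top x_t+b^\top u_t\to0$ for every $(a,b)$ in the range of $\Omega_\infty$.

Let $t_1<t_2<\cdots$ be the starting times of the interruptions, and let $\sum_{i=0}^nc_i\lambda^i$ be the monic characteristic polynomial of $A_*$. By Cayley–Hamilton, the vector $y_j=\sum_ic_ix_{t_j+i}$ equals $w_{t_j+n}$ plus a linear function of $w_{t_j+1},\dots,w_{t_j+n-1}$ that depends only on $A_*$. Given $\Theta_*$, the $y_j$ are therefore independent copies of a nondegenerate Gaussian vector. (If the sequence ends, continue it with independent copies.) Almost surely, every tail of this sequence is dense.

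Suppose that there are infinitely many interruptions. The zero inputs give $a^\top y_j\to0$, so $a=0$. The inputs $e_1,\dots,e_m$ then give $b=0$. Thus $\Omega_\infty=0$ and $\Theta_t\to\Theta_*$. So $|P_t|$ is eventually bounded, while the threshold tends to infinity. This is a contradiction.

There are therefore finitely many interruptions. After the last one, the rule plays $K_tx_t$ and $|P_t|$ stays below a fixed threshold. So $\mathcal E$ occurs. ∎

**Remark.** Suppose that $\Theta_0$ is at distance $\delta>0$ from the nonstabilizable pairs. Since $\Theta_\infty$ is a conditional expectation of $\Theta_*$, Chebyshev's inequality bounds the prior probability of $|P_t|\to\infty$ by $n\operatorname{tr}(V_0^{-1})/\delta^2$, in the coordinates of Section 2.

## 6. Proof of Theorem 3

**Part (b).** Let $\mathcal R\subsetneq\mathbb R^m$ be the row space of $B_0$. By (1), the plain rule takes $u_t$ in the row space of $B_t$. By induction, $V_t$ preserves $\mathbb R^n\times\mathcal R$, and the rows of $B_t$ lie in $\mathcal R$. So the range of $K_t$ always lies in $\mathcal R$. For almost every $\Theta_*$, the matrix $F_*$ is invertible. By (1), the range of $K_*$ is then the row space of $B_*$, which almost never lies in $\mathcal R$.

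**Part (a).** This is an analogue, for controlled dynamics, of the regression theorem in [8]. Work on $\mathcal E$ and suppose that $J_t=1/\Gamma_t\to\infty$. We derive a contradiction.

*A recursion for the volatility of the gain.* Put $U_t=K_t-\bar K_t$ and
$$y_t=\operatorname{adj}(V_t)\mathbf K_t=(J_t,0)+S_tU_t\,(-\bar K_t,1),\qquad \omega_t=\nabla K(\Theta_t)\cdot y_t.$$
By (5) and Lemma 4, $\nabla K(\Theta_t)\cdot(-\bar K_t,1)$ tends to $-P_\infty F_\infty/H_\infty\ne0$. Hence $|y_t|\lesssim J_t+|\omega_t|$. Moreover $U_t\to0$ and $J_{t+1}-J_t\le U_t^2x_t^2$, so $|y_t|=o(t)$.

The adjugate is linear on $2\times2$ matrices, and $\operatorname{adj}(\mathbf K_t\mathbf K_t^\top)\mathbf K_t=0$. Thus, for large $t$,
$$y_{t+1}=y_t+S_{t+1}(K_{t+1}-K_t)(-\bar K_{t+1},1).$$
Also $\gamma_t=\chi_ty_t$, where $\chi_t=x_t/(S_tJ_t\sqrt{1+h_t})$. Put $\alpha_t=\nabla K(\Theta_t)\cdot(-\bar K_{t+1},1)$. Taylor's theorem gives
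$$\omega_{t+1}=\omega_t+\chi_t\xi_{t+1}\big(\alpha_tS_{t+1}\omega_t+y_t^\top\nabla^2K(\Theta_t)y_t\big)+O\big(t\chi_t^2\xi_{t+1}^2|y_t|^2\big).$$
Define the $\mathcal G_t$-measurable coefficient
$$a_t=\chi_t\Big(\alpha_tS_{t+1}+\mathbf 1\{|\omega_t|\ge J_t\}\,\frac{y_t^\top\nabla^2K(\Theta_t)y_t}{\omega_t}\Big),$$
with $a_t=0$ if $\Theta_t$ is not stabilizable. If $|\omega_t|\ge J_t$, then $|y_t|^2=o(t)|\omega_t|$. Otherwise $|y_t|\lesssim J_t$. In both cases,
$$\omega_{t+1}=\omega_t\big(1+a_t\xi_{t+1}+o(1)a_t^2\xi_{t+1}^2\big)+O(J_tt^{-1}\log^2t).$$
Since $h_t\lesssim x_t^2$, we also have $\min(|x_t|,1)\lesssim J_t|a_t|\lesssim|x_t|$ for large $t$.

Let $p=0.9$, $r_t=|\omega_t|/J_t$ and $\pi(a,\xi)=(|1+a\xi|+0.01a^2\xi^2)^p$. Since $J_t$ is nondecreasing and the $p$th power is subadditive, for large $t$,
$$r_{t+1}^p\le r_t^p\,\pi(a_t,\xi_{t+1})+Ct^{-p}\log^2t.\tag{19}$$

*The multipliers do not grow on average.* Let $\bar\pi(a)=\mathbb E\,\pi(a,\xi)$ for standard normal $\xi$. As $a\to0$, $\bar\pi(a)=1-0.036a^2+o(a^2)$, and $\bar\pi$ grows polynomially. Since $J_j\to\infty$, for any fixed $b$ and all large $j$,
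$$\log\bar\pi(a_j)\le J_j^{-2}\psi_j,\qquad \psi_j=-c\,\mathbf 1\{|x_j|\ge\tfrac12\}+Cx_j^2\mathbf 1\{|x_j|>b\},$$
where $c,C>0$ do not depend on $b$. By Lemma 4(b) and Jensen's inequality,
$$x_j^2\mathbf 1\{|x_j|>b\}\lesssim\sum_{i\le j}\theta^{j-i}(|\xi_i|-b')_+^2,$$
where $b'$ is an integer that tends to infinity with $b$. Chernoff bounds and Borel–Cantelli give, for all $2\le s\le t$,
$$\sum_{j=s}^t\mathbf 1\{|x_j|\ge\tfrac12\}\ge\frac{t-s}2-O(\log t),\qquad \sum_{j=s}^t(|\xi_j|-b')_+^2\le\eta(b')(t-s)+O(\log t).$$
Here $\eta(b')=4\log\mathbb E\exp((|\xi|-b')_+^2/4)$, which tends to zero as $b'\to\infty$.

For a sufficiently large $b$, it follows that $\sum_{j=s}^t\psi_j\le C'\log t$ for all such $s,t$. Summation by parts bounds $\sum_{j=s}^tJ_j^{-2}\psi_j$ by $C'J_s^{-2}\log t$. So there is a $t_0$ with
$$\prod_{j=s}^t\bar\pi(a_j)\le t^{0.01}\qquad(t\ge s\ge t_0).\tag{20}$$

*The contradiction.* Define $\Psi_1=1$ and
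$$\Psi_{t+1}=\Psi_t\,\pi(a_t,\xi_{t+1})/\bar\pi(a_t)+t^{-p}.$$
This is a positive submartingale with $\mathbb E\Psi_t=O(t^{0.1})$. Doob's inequality along dyadic times gives $\Psi_t=O(t^{0.11})$ almost surely. Iterating (19) and using (20) gives $r_t^p\lesssim t^{0.01}(\log t)^2\,\Psi_t$. Hence $r_t\lesssim t^{0.15}$ and $|U_t|\lesssim J_tt^{-0.85}$.

It follows that
$$\Gamma_t-\Gamma_{t+1}\le\Gamma_t^2U_t^2x_t^2\lesssim t^{-1.7}\log t.$$
Since $\Gamma_\infty=0$, we obtain $J_t\gtrsim t^{0.6}$. By (3) and (4), $|K_t-K_*|^2\lesssim t^{-0.6}\log t$. But $J_t$ is a Schur complement of $V_t$, so
$$J_t\le(-K_*,1)V_t(-K_*,1)^\top\lesssim1+\sum_{s<t}(u_s-K_*x_s)^2\lesssim t^{0.4}\log^2t.$$
This is a contradiction.

Therefore $\Gamma_\infty>0$ almost surely on $\mathcal E$. Given all the data, $B_*$ is then a nondegenerate Gaussian variable, so $B_*\ne B_\infty$ almost surely. If $K_\infty=K_*$, Lemma 4(d) would give $F_\infty=F_*\ne0$. Then (1) would give $P_\infty=P_*$ and $B_\infty=B_*$. Hence $K_\infty\ne K_*$. ∎

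## References

1. Y. Abbasi-Yadkori and C. Szepesvári. Regret bounds for the adaptive control of linear quadratic systems. *COLT*, 2011.
2. K. J. Åström and B. Wittenmark. On self tuning regulators. *Automatica* 9, 1973.
3. M. C. Campi and P. R. Kumar. Adaptive linear quadratic Gaussian control: the cost-biased approach revisited. *SIAM J. Control Optim.* 36, 1998.
4. A. Cassel, A. Cohen and T. Koren. Logarithmic regret for learning linear quadratic regulators efficiently. *ICML*, 2020.
5. M. K. S. Faradonbeh, A. Tewari and G. Michailidis. On adaptive linear-quadratic regulators. *Automatica*, 2020.
6. L. Guo. Self-convergence of weighted least-squares with applications to stochastic adaptive control. *IEEE Trans. Automat. Control* 41, 1996.
7. L. Guo and H.-F. Chen. The Åström–Wittenmark self-tuning regulator revisited and ELS-based adaptive trackers. *IEEE Trans. Automat. Control* 36, 1991.
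8. T. Kaji, M. Kandori and Y. Yamamoto. Persistent misperception with correctly specified models, Part I: General smooth policy. arXiv:2611.39026, 2026.
9. P. R. Kumar. Convergence of adaptive control schemes using least-squares parameter estimates. *IEEE Trans. Automat. Control* 35, 1990.
10. W. Lin, P. R. Kumar and T. I. Seidman. Will the self-tuning approach work for general cost criteria? *Systems Control Lett.* 6, 1985.
11. N. Liu and C. Zhao. Adaptive linear quadratic optimal control for discrete-time stochastic systems. arXiv:2611.15823, 2026.
12. Z. Liu. Controller identifiability: the boundary between logarithmic and square-root local minimax regret in structured adaptive LQR. arXiv:2609.37063, 2026.
13. H. Mania, S. Tu and B. Recht. Certainty equivalence is efficient for linear quadratic control. *NeurIPS*, 2019.
14. J. W. Polderman. On the necessity of identifying the true parameter in adaptive LQ control. *Systems Control Lett.* 8, 1986.
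15. M. Simchowitz and D. J. Foster. Naive exploration is optimal for online LQR. *ICML*, 2020.
16. J. Sternby. On consistency for the method of least squares using martingale theory. *IEEE Trans. Automat. Control* 22, 1977.
17. L. Vignola, M. Zeilinger and B. D. Lee. Polylogarithmic regret via certainty equivalence in degenerate LQR. arXiv:2611.21927, 2026.
18. F. Wang and L. Janson. Rate-matching the regret lower-bound in the linear quadratic regulator with unknown dynamics. arXiv:2202.05799, 2022.
19. L.-X. Zhang, F. Hu, S. H. Cheung and W. S. Chan. Asymptotic properties of covariate-adjusted adaptive designs. arXiv preprint, October 2006.
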